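# Analyticity of flat free boundaries for semilinear problems with measurable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative minimizers of $\int \frac12|\nabla u|^2+F(u)$, where $F$ is a Borel function restricted only by a bound on its growth between scales. It need not be continuous, monotone, homogeneous, or bounded near $0$.

We prove that the free boundary is real analytic at flat points, with uniform estimates. This strengthens the $C^\infty$ theorem of Allen, Kriventsov and Shahgholian and covers the range of exponents which they left open. It appears to be new even for the Alt–Phillips potentials $t^\gamma$ with $-2<\gamma<1$, $\gamma\ne0$. The proof constructs exact solutions in hodograph variables and uses a calibration to show that a flat minimizer coincides with one of them.

## 1. Introduction

This paper concerns the free boundary $\partial\{u>0\}$ of nonnegative minimizers of
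$$
J(u)=\int_\Omega \tfrac12|\nabla u|^2+F(u)\,dx,\qquad \Omega\subset\mathbb R^n,\quad n\ge2. \tag{1.1}
$$
When $F$ has a continuous derivative $f$, minimizers solve $\Delta u=f(u)$ in $\{u>0\}$. The model is the Alt–Phillips potential $F(t)=t^\gamma\chi_{\{t>0\}}$ with $-2<\gamma<2$. It gives the obstacle problem for $\gamma=1$ and the Bernoulli problem for $\gamma=0$. Our results also apply to
$$
F(t)=t^\gamma\big(2+\sin(1/t)\big),\qquad F(t)=t^{\sin\log(2-\log t)},\qquad F(t)=t^\gamma\big(1+\chi_S(t)\big)\qquad(0<t\le1),
$$
where $S$ is any Borel set. In the first example $f$ changes sign infinitely often. The second moves back and forth between the obstacle problem and a negative power. The third need not have an Euler–Lagrange equation in the usual sense.

For pure powers, flat free boundaries are $C^{1,\alpha}$ by [C, AC, AP, DS1, DS2]. Restrepo and Ros-Oton [RR] proved that they are $C^\infty$ for $0<\gamma<2$, and Carducci and Tortone [CT] did so for $-2<\gamma<2$. See also [CLW], and [Z] for fully nonlinear operators. Analyticity is due to Kinderlehrer and Nirenberg [KN] for $\gamma=0,1$, and to Fotouhi and Koch [FK] for $1\le\gamma<2$. We know of no analyticity result for the other exponents. Several of these works also treat solutions which are not minimizers, and we do not.

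The closest earlier work is that of Allen, Kriventsov and Shahgholian [AKS], who allow the homogeneity to oscillate. They assume that $f$ is continuous and positive, lies between two powers, satisfies a monotonicity condition adapted to the Kelvin transform, and obeys
$$
1+\gamma_1\le tF'(t)/F(t)\le1+\gamma_2,\qquad -1<\gamma_1<\gamma_2<1. \tag{1.2}
$$
They prove that flat free boundaries are Lipschitz, and that they are $C^\infty$ if $\gamma_1>-1/3$. They pose the case $\gamma_1\le-1/3$ as an open problem.

The usual route is to prove some regularity of $u$ and then pass to hodograph variables. With measurable $F$ we have no equation for $u$ to start from, so we go in the opposite direction. In hodograph variables $F$ enters only through a weight depending on one coordinate, and the equation can be solved for every small bounded source. We adjust the source, outside the region of interest, until the solution agrees with the given minimizer.

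Several ingredients are borrowed. The substitution $u=h(w)$ used below goes back to [AP]. The hodograph transform relative to $h$ is that of [AKS], and its convex variational form appears for powers in [CT]. Our calibration is a Weierstrass field, and calibrations were used for negative powers in [DS2]. The oscillation lemma follows the partial Harnack inequalities of Savin [S] and De Silva [D]. Analyticity comes from the parameter trick of Angenent [An]; compare [FK]. That level sets can be analytic for rough nonlinearities is known in uniformly elliptic settings [KoN, EM]. The main new steps are the linear estimate for measurable degenerate weights (Theorem 3.1) and the approximation scheme (Proposition 4.2).

### 1.1. Assumptions on the potential

We assume that $F:[0,\infty)\to[0,\infty)$ is Borel, that $F(0)=0$, that $F>0$ on $(0,\infty)$, and that for some $M\ge1$ and $0\le\kappa<2$,
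$$
F(s)\le M\max\{s/t,\ t/s\}^{\kappa}\,F(t)\qquad\text{for all }s,t>0. \tag{A}
$$
A constant is *universal* if it depends only on $n,M,\kappa$. The restriction $\kappa<2$ is natural: for $F=t^2$ there is no free boundary, and for $F=t^{-2}$ the one-dimensional profile has infinite energy.

A *minimizer* in $\Omega$ is a nonnegative $u\in H^1(\Omega)$ with $J(u)<\infty$ and $J(u)\le J(\tilde u)$ for all nonnegative $\tilde u\in H^1(\Omega)$ equal to $u$ outside a compact subset of $\Omega$.

If $F$ is given only on $[0,1]$, we extend it by the constant $F(1)$. This preserves (A). By truncation, a minimizer among functions with values in $[0,1]$, as considered in [AKS], is then a minimizer in our sense. Condition (1.2) alone implies (A), with $M=1$ and $\kappa=1+\gamma_2$.

### 1.2. Main results

The one-dimensional profile $h$ is defined by $h=0$ on $(-\infty,0]$ and
$$
\int_0^{h(t)}\frac{ds}{\sqrt{2F(s)}}=t\qquad(t>0).
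$$
In the setting of [AKS] this is the positive solution of $h''=f(h)$, $h(0)=h'(0)=0$. We write $h^{-1}$ for its inverse on $[0,\infty)$, and $x=(x',x_n)$. Our flatness condition is the same as theirs:
$$
h(x_n-\epsilon)\le u(x)\le h(x_n+\epsilon)\qquad\text{in }B_1. \tag{1.3}
$$

In Section 4 we show that the level sets of a flat minimizer are Lipschitz graphs.

**Theorem 1.1.** *Assume (A). There are universal $\epsilon_0,C>0$ with the following property. Let $u$ be a minimizer in $B_1$ satisfying (1.3) with $0<\epsilon\le\epsilon_0$. Then $h^{-1}(u)$ is Lipschitz in $B_{7/8}$, and there is a Lipschitz function $\phi(y,t)$ on $\mathbb R^{n-1}\times[0,1]$ with $|\phi|+|\nabla\phi|\le C\epsilon$ such that*
$$
\{u>h(t)\}\cap B_{7/8}=\{x\in B_{7/8}:x_n>t+\phi(x',t)\}\qquad(0\le t<1).
$$

Our main result, proved in Section 5, is that these graphs are uniformly analytic down to $t=0$.

**Theorem 1.2.** *In the setting of Theorem 1.1, the free boundary $\partial\{u>0\}\cap B_{1/2}$ is real analytic. More precisely, for every multi-index $\beta$,*
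$$
|\partial_y^\beta\phi(y,t)|\le C^{|\beta|+1}\beta!\,\epsilon\qquad(|y|\le\tfrac12,\ 0\le t\le\tfrac12). \tag{1.4}
$$
*Moreover,*
$$
\big||\nabla u|^2-2F(u)\big|\le C\epsilon\,h^{-1}(u)\,F(u)\qquad\text{a.e. in }B_{1/2}. \tag{1.5}
$$

In particular, the main theorem of [AKS] holds for all $\gamma_1>-1$, under (1.2) alone, and with $C^\infty$ replaced by real analytic.

Section 3 introduces the hodograph equation and the calibration. The linear estimate stated there is proved in Section 6.

## 2. Preliminaries

Inequalities between Sobolev functions hold almost everywhere, and $w\vee\sigma=\max\{w,\sigma\}$. The letters $c,C$ denote positive universal constants.

**Lemma 2.1.** *The profile $h$ is a locally bi-Lipschitz homeomorphism of $(0,\infty)$. The weight $a(t)=2F(h(t))$ satisfies*
$$
c\,(t/s)^{-\theta}\le \frac{a(t)}{a(s)}\le C\,(t/s)^{N}\qquad(0<s\le t), \tag{2.1}
$$
*where $\theta=2\kappa/(2+\kappa)<1$ and $N=2\kappa/(2-\kappa)$.*

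*Proof.* By (A), $\int_0^s(2F)^{-1/2}$ is comparable to $s/\sqrt{F(s)}$, which tends to infinity with $s$. Also, $F$ and $1/F$ are locally bounded on $(0,\infty)$. This gives the first assertion, and shows that $h(t)$ is comparable to $t\sqrt{a(t)}$. With $\Lambda=a(t)/a(s)$, condition (A) now gives
$$
\Lambda^{\pm1}\le M\big(h(t)/h(s)\big)^\kappa\le C(t/s)^\kappa\Lambda^{\kappa/2},
$$
which is (2.1). ∎

On a bounded open set $\Omega$, call a bounded function $w\ge0$ *admissible* if $w\vee\sigma\in H^1(\Omega)$ for every $\sigma>0$ and
$$
I(w):=\frac12\int_{\Omega\cap\{w>0\}}a(w)\big(|\nabla w|^2+1\big)\,dx<\infty.
$$
Recall that the gradient of a Sobolev function vanishes a.e. on the preimage of a null set. By the chain rule, $w\mapsto u=h(w)$ is a bijection from admissible functions onto bounded nonnegative $u\in H^1$ of finite energy, and $J(u)=I(w)$. A bounded minimizer of $J$ therefore gives a minimizer of $I$ among admissible competitors.

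From now on we work with $I$ and use only (2.1). This condition is preserved if $a$ is multiplied by a constant, and under the rescaling $w(rx)/r$, $a(rt)$. We normalize $a(1)=1$. For $0<t\le1$,
$$
c\le \frac{a(s)}{a(t)}\le C\ \ \text{ if }\ \frac t2\le s\le t,\qquad \int_0^ta\le C\,t\,a(t),\qquad a(t)\ge c\,t^N. \tag{2.2}
$$

Let $\mathcal B$ be the Banach algebra of bounded complex Borel functions on $(0,1]$ with the supremum norm. We do not identify functions which agree a.e. The operators
$$
Hq(t)=\frac1{a(t)}\int_0^ta(s)q(s)\,ds,\qquad Kq(t)=\int_t^1q(s)\,ds
$$
are bounded on $\mathcal B$, and $|Hq(t)|\le Ct\|q\|$.

Let $C_b$ be the space of bounded continuous maps $\mathbb R^{n-1}\to\mathcal B$, viewed as functions of $(y,t)$. Let $X\subset C_b$ be the Banach algebra with norm
$$
\|q\|_X=\sup_{y,t}|q(y,t)|+\sup_{y\ne\bar y,\ t}\frac{|q(y,t)-q(\bar y,t)|}{|y-\bar y|^{1/2}}.
$$
Thus $X$ requires no regularity in $t$. Let $Y$ be the closed subspace of $X\times X^n$ consisting of the pairs $(\phi,p)$ with
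$$
p'=\nabla_y\phi,\qquad \phi=\phi(\cdot,1)-Kp_n.
$$
We denote such a pair by $\phi$ and write $\nabla\phi=p$. Each $\phi\in Y$ extends to a Lipschitz function on $\mathbb R^{n-1}\times[0,1]$. Its derivative $\nabla_y\phi$ is continuous in $(y,t)$, being a uniform limit of difference quotients. Hence the following chain rule applies to real $\phi\in Y$.

**Lemma 2.2.** *Let $b$ and $\nabla_yb$ be bounded and continuous on $\mathbb R^{n-1}\times[\sigma,1]$. Suppose that $b(y,t)=b(y,1)-\int_t^1q(y,s)\,ds$, where $q$ is bounded, Borel in $t$, and continuous in $y$ uniformly with respect to $t$. If $w\in H^1(\Omega)$ and $\sigma\le w\le1$, then $b(x',w)\in H^1(\Omega)$ and*
$$
\nabla[b(x',w)]=(\nabla_yb(x',w),0)+q(x',w)\nabla w.
$$

*Proof.* Extend $b$ to be independent of $t$ on each side of $[\sigma,1]$, and mollify in $t$. The formula holds for the resulting $C^1$ functions. Considering a countable dense set of $y$, we see that the mollifications of $q$ converge for all $y$ and all $t$ outside one null set. Since $\nabla w=0$ a.e. on the preimage of that set, dominated convergence applies. ∎

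We will also use the Harnack inequality of DiBenedetto and Trudinger.

**Theorem 2.3** ([DT]). *Let $0\le\psi\in H^1(U)$. Suppose that*
$$
\int_{\operatorname{supp}z}|\nabla\psi|^2\le Q\int_{\operatorname{supp}z}|\nabla(\psi+z)|^2
$$
*for all $z\in H^1(U)$ with compact support. If $U'\Subset U$ is open and connected, then $\sup_{U'}\psi\le C\inf_{U'}\psi$. Here $C$ depends only on $n$, $Q$, and the pair $(U',U)$ up to translation and dilation.*

## 3. Hodograph transform

### 3.1. The equation and its small solutions

Suppose for motivation that the level sets $\{w=t\}$ are graphs $x_n=t+\phi(x',t)$. A change of variables turns $I(w)$ into $\int a(t)(L(\nabla\phi)+1)\,dy\,dt$, where
$$
L(p)=\frac{|p|^2}{2(1+p_n)}.
$$
This leads to the operator $a^{-1}\operatorname{div}(a\,DL(\nabla\phi))$, with zero flux at $t=0$. We use it in integrated form.

For $P\in X^n$ and $g\in C_b$, we write $\operatorname{Div}P=g$ if
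$$
P_n+\operatorname{div}_y(HP')=Hg\qquad\text{in }\mathcal D'(\mathbb R^{n-1}),\ \text{for every }t\in(0,1]. \tag{3.1}
$$
*Periodic* will mean $4$-periodic in each $y_i$. We identify the corresponding torus $\mathbb T$ with $[-2,2)^{n-1}$. If $P$ and $g$ are periodic, (3.1) implies
$$
\int_{\mathbb T\times(0,1)}a\,P\cdot\nabla z=-\int_{\mathbb T\times(0,1)}a\,g\,z \tag{3.2}
$$
for every periodic Lipschitz $z$ vanishing at $t=1$. To see this, mollify $z$ in $y$, test (3.1) with $a\,\partial_tz$, and integrate by parts in $t$.

**Theorem 3.1.** *There is a linear operator $\mathcal G:X^n\times C_b\to Y$ such that $\phi=\mathcal G(G,g)$ satisfies*
$$
\operatorname{Div}(\nabla\phi+G)=g,\qquad\phi(\cdot,1)=0,\qquad\|\phi\|_Y\le C\big(\|G\|_X+\|g\|_\infty\big).
$$
*It commutes with translations in $y$ and maps real data to real functions.*

A *solution with source $g$* is a real $\phi\in Y$ with $|\nabla\phi|\le1/4$ and $\operatorname{Div}DL(\nabla\phi)=g$, where $g\in C_b$ is real.

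**Lemma 3.2.** *There is a universal $\delta_0>0$ for which the following hold.*

*(i) For each real $g\in C_b$ with $\|g\|_\infty\le\delta_0$ there is a solution $\Phi[g]$ with source $g$. It vanishes at $t=1$ and is periodic if $g$ is. Also $\Phi[0]=0$ and*
$$
\|\Phi[g]-\Phi[\tilde g]\|_Y\le C\|g-\tilde g\|_\infty.
$$

*(ii) If $\phi,\zeta\in Y$ are real and $\|\nabla\phi\|_X,\|\nabla\zeta\|_X\le\delta\le\delta_0$, there is a real $\varrho\in Y$ with $\|\varrho\|_Y\le C\delta\|\nabla\zeta\|_X$ and*
$$
\operatorname{Div}\big[DL(\nabla(\phi+\zeta+\varrho))-DL(\nabla\phi)-\nabla\zeta\big]=0.
$$

*Proof.* The function $R(p)=DL(p)-p$ is holomorphic near $0$ and vanishes there to second order. Since $X$ is a Banach algebra,
$$
\|R(p)-R(\tilde p)\|_X\le C(\|p\|_X+\|\tilde p\|_X)\|p-\tilde p\|_X
$$
for $p,\tilde p$ of small norm. For (i), the map $\phi\mapsto\mathcal G(R(\nabla\phi),g)$ is therefore a $\frac12$-contraction of a small universal ball of $Y$ into itself. Its fixed point has the stated properties. For (ii), take the fixed point of
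$$
\varrho\mapsto\mathcal G\big(R(\nabla(\phi+\zeta+\varrho))-R(\nabla\phi),\,0\big)
$$
in the ball $\|\varrho\|_Y\le\|\nabla\zeta\|_X$. ∎

Since $D^2L(0)$ is the identity, we may decrease $\delta_0$ so that every $\nabla\Phi[g]$ takes values in a fixed ball on which $\frac12\le D^2L\le2$.

### 3.2. Calibration and comparison

Let $\phi$ be a solution with source $g$. Set
$$
v(y,t)=t+\phi(y,t),\qquad\pi(y,t)=(y,v(y,t)),\qquad\mathbf m=\frac{(-\nabla_y\phi,\,1)}{1+\partial_t\phi}.
$$
A direct computation gives
$$
DL(\nabla\phi)=\big(-\mathbf m',\ \tfrac12(1-|\mathbf m|^2)\big). \tag{3.3}
$$
Define $W$ on $\mathbb R^n$ by $W(\pi(y,t))=t$ for $0\le t\le1$, with $W=0$ below the image of $\pi$ and $W=1$ above it. Then $W$ is Lipschitz, and it is admissible on bounded sets because $\int_0^1a<\infty$. On $\{0<W<1\}$,
$$
\nabla W=\mathbf m(x',W),\qquad \frac45\le\frac{W(x)}{x_n-\phi(x',0)}\le\frac43. \tag{3.4}
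$$
The first identity follows by applying Lemma 2.2 to $v(x',W)=x_n$.

We write $W_\tau(x)=W(x-\tau e_n)$. This function is nonincreasing in $\tau$. It corresponds to $\phi+\tau$, which is a solution with the same source.

For admissible $w\le1$, define
$$
\mathcal E(w)=\frac12\int_{\Omega\cap\{w>0\}}a(w)\,|\nabla w-\mathbf m(x',w)|^2\,dx.
$$

**Proposition 3.3.** *If $w_1,w_2\le1$ are admissible and agree outside a compact subset of $\Omega$, then*
$$
I(w_1)-I(w_2)=\mathcal E(w_1)-\mathcal E(w_2)+\int_\Omega\int_{w_2(x)}^{w_1(x)}a(t)g(x',t)\,dt\,dx.
$$

*Proof.* Put $\mathbf b(y,t)=\int_0^ta(s)\mathbf m(y,s)\,ds$ and $q=\frac12(1-|\mathbf m|^2)-Hg$. By (3.1) and (3.3), $\operatorname{div}_y\mathbf b'=aq$ for every $t$. Expanding the square in $\mathcal E$ gives
$$
I(w)-\mathcal E(w)-\int_\Omega\int_0^wag\,dt\,dx=\int_{\{w>0\}}a(w)\big(\mathbf m(x',w)\cdot\nabla w+q(x',w)\big)\,dx. \tag{3.5}
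$$
We must show that the right side is the same for $w_1$ and $w_2$.

Let $\mathbf b_j,\mathbf m_j,q_j$ be mollifications in $y$, and let $0<\sigma<1$. By Lemma 2.2,
$$
\operatorname{div}[\mathbf b_j(x',w\vee\sigma)]=\begin{cases}a(w)\big(\mathbf m_j(x',w)\cdot\nabla w+q_j(x',w)\big)&\text{on }\{w>\sigma\},\\ \operatorname{div}_y\mathbf b_j'(x',\sigma)&\text{on }\{w\le\sigma\}.\end{cases}
$$
The integral of this over $\Omega$ is the same for $w_1$ and $w_2$. The second line is bounded by $C_j\int_0^\sigma a$. The first is bounded by the integrable function $Ca(w)(1+|\nabla w|^2)\chi_{\{w>0\}}$. Let $\sigma\to0$, and then $j\to\infty$. ∎

**Corollary 3.4.** *Let $w\le1$ minimize $I$ in $\Omega$, and suppose that $W<1$ in $\Omega$.*

*(i) Suppose that $w\le W$ outside a compact subset of $\Omega$, and that for a.e. $x$ we have $g(x',t)\ge0$ whenever $W(x)<t<w(x)$. Then $w\le W$ in $\Omega$.*

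*(ii) Suppose that $w\ge W$ outside a compact subset of $\Omega$, and that for a.e. $x$ we have $g(x',t)\le0$ whenever $w(x)<t<W(x)$. Then $w\ge W$ in $\Omega$.*

*Proof.* In (i), compare $w$ with $\min\{w,W\}$. Proposition 3.3 and (3.4) give $\nabla w=\mathbf m(x',w)$ on $\{w>W\}$. For $0<\sigma<1$, the function
$$
z=\big(v(x',w\vee\sigma)-v(x',W\vee\sigma)\big)_+
$$
belongs to $H^1$ and has compact support. On $\{z>0\}$ the first term has $x_n$-derivative $1$. The second equals $\max\{x_n,v(x',\sigma)\}$, so its $x_n$-derivative is at most $1$. Hence $\partial_nz\ge0$, which forces $z=0$. Now let $\sigma\to0$.

In (ii), comparison with $\max\{w,W\}$ gives $\nabla w=\mathbf m(x',w)$ on $\{0<w<W\}$. Exchange the two terms in $z$. On $\{z>0\}$ the first again has $x_n$-derivative $1$, and the second has $x_n$-derivative $0$ or $1$. We conclude as before. ∎

**Corollary 3.5.** *Let $w$ minimize $I$ in $U$, and let $\omega=\tau_2-\tau_1\ge0$. Suppose that for some $t_0>0$,*
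$$
t_0\le W_{\tau_2}\le w\le W_{\tau_1}<\min\{10t_0,1\}\qquad\text{in }U,
$$
*and that $g(x',t)=0$ for $x\in U$ and $W_{\tau_2}(x)\le t\le W_{\tau_1}(x)$. Let $U'\Subset U$ be open and connected. Then*
$$
w\le W_{\tau_1+c_1\omega}\ \text{ in }U'\qquad\text{or}\qquad w\ge W_{\tau_2-c_1\omega}\ \text{ in }U'.
$$
*Here $c_1\in(0,\frac12]$ depends only on $n,M,\kappa$, and on $(U',U)$ up to translation and dilation.*

*Proof.* The function $\psi=x_n-v(x',w)$ belongs to $H^1(U)$ and takes values in $[\tau_1,\tau_2]$. We have $w(x)=W(x-\psi(x)e_n)$ and
$$
\nabla\psi=\big(1+\partial_t\phi(x',w)\big)\big(\mathbf m(x',w)-\nabla w\big).
$$
So the integrand of $\mathcal E(w)$ is comparable to $a(t_0)|\nabla\psi|^2$.

Given $z\in H^1(U)$ with compact support, let $\tilde\psi$ be the truncation of $\psi+z$ to $[\tau_1,\tau_2]$. Then $\tilde w=W(x-\tilde\psi e_n)$ is a competitor for $w$, and the integrand of $\mathcal E(\tilde w)$ is at most $Ca(t_0)|\nabla(\psi+z)|^2$. Proposition 3.3 gives $\mathcal E(w)\le\mathcal E(\tilde w)$, and the two integrands agree outside $\operatorname{supp}z$.

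Thus Theorem 2.3 applies to $\psi-\tau_1$ and to $\tau_2-\psi$, with $Q$ universal. One of these has supremum at least $\omega/2$ on $U'$, and hence infimum at least $c_1\omega$. ∎

## 4. Flat implies Lipschitz

We first extend Corollary 3.5 up to the free boundary. Iterating the resulting lemma, we will see that the vertical distance between the level sets of $w$ and $W$ is close to a Lipschitz function. We then correct $W$ by that function near the boundary of a ball. Comparison carries the improved accuracy to the interior.

**Lemma 4.1.** *There are universal $\delta_1,c_0>0$ with the following property. Let $\phi$ be a solution with source $g$ and $\|\nabla\phi\|_X\le\delta_1$. Let $r\le1$, and suppose that $W<1$ in $B_{2r}(x_0)$ and $g=0$ on $\pi^{-1}(B_{2r}(x_0))$. Let $w$ minimize $I$ in $B_r(x_0)$, with*
$$
W_{\tau_2}\le w\le W_{\tau_1}\quad\text{in }B_r(x_0),\qquad -c_0r\le\tau_1\le\tau_2\le c_0r.
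$$
*Then these bounds on $w$ hold in $B_{c_0r}(x_0)$ with $[\tau_1,\tau_2]$ replaced by a subinterval of length $(1-c_0)(\tau_2-\tau_1)$.*

*Proof.* Translate and rescale so that $r=1$, $x_0'=0$ and $\phi(0,0)=0$, and restrict the rescaled $\phi$ to $t\le1$. This does not increase $\|\nabla\phi\|_X$. Write $x_0=se_n$ and $\omega=\tau_2-\tau_1$.

The function $k(t)=\int_0^t(H1)(t')\,dt'$ satisfies $0\le k(t)\le Ct^2$. Fix a universal $\mu\le1/10$ such that $8(n-1)k\le1/8$ on $[0,2\mu]$. We will take $\delta_1,c_0\le\mu/32$. Then, for $x\in B_{\mu/16}(x_0)$ and $\tau\in[\tau_1,\tau_2]$, the height $x_n-\tau-\phi(x',0)$ differs from $s$ by at most $\mu/8$.

If $s\le-\mu/4$, then $w$ and all these $W_\tau$ vanish in $B_{\mu/16}(x_0)$, and any subinterval works. If $s\ge\mu/4$, they lie in $[2s/5,2s]$ there by (3.4). In that case we apply Corollary 3.5 with $U=B_{\mu/16}(x_0)$ and $U'=B_{\mu/32}(x_0)$.

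Now let $|s|<\mu/4$. By (3.4), Corollary 3.5 applies with $t_0=\mu/3$ and
$$
U=\{|x'|<\tfrac35,\ \tfrac\mu2<x_n<2\mu\},\qquad U'=\{|x'|<\tfrac12,\ \tfrac{3\mu}4<x_n<\mu\}.
$$
Suppose that its first alternative holds, so $w\le W_{\tau_1+\sigma}$ in $U'$ with $\sigma=c_1\omega\le c_0$.

Fix $\chi\in C_c^\infty(\mathbb R^{n-1})$ equal to $1$ near $\{|y|\le1/2\}$, and put
$$
\zeta(y,t)=\chi(y)\big(\tfrac12-4|y|^2+8(n-1)k(t)\big).
$$
Then $\|\zeta\|_Y\le C$ and $\operatorname{Div}\nabla\zeta=\Delta_y\zeta+8(n-1)\chi$, which vanishes for $|y|\le1/2$. Apply Lemma 3.2(ii) to $\phi$ and $\sigma\zeta$. Choosing first $\delta_1$ and then $c_0$ small, we obtain a solution
$$
\tilde\phi=\phi+\sigma\zeta+\varrho,\qquad|\varrho|\le C\delta_1\sigma\le\sigma/8.
$$
On $\{|y|\le1/2,\ t\le2\mu\}$ its source vanishes, and
$$
|\tilde\phi-\phi|\le\sigma,\qquad\tilde\phi\le\phi\ \text{ if }|y|\ge\tfrac9{20},\qquad\tilde\phi\ge\phi+\tfrac\sigma4\ \text{ if }|y|\le\tfrac18. \tag{4.1}
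$$

Let $\tilde W$ correspond to $\tilde\phi$, and let $\Omega=\{|x'|<1/2,\ |x_n|<\mu\}$. In $\Omega$, both $W_{\tau_1}$ and $\tilde W_{\tau_1}$ are less than $2\mu$. We check that $w\le\tilde W_{\tau_1}$ near $\partial\Omega$:

- Near the top, $w\le W_{\tau_1+\sigma}\le\tilde W_{\tau_1}$ by the first inequality in (4.1).
- Near the sides, $w\le W_{\tau_1}\le\tilde W_{\tau_1}$ by the second.
- Near the bottom, $w=0$.

Corollary 3.4 gives $w\le\tilde W_{\tau_1}$ in $\Omega$. By the third inequality in (4.1), $w\le W_{\tau_1+\sigma/4}$ in $\Omega\cap\{|x'|<1/8\}$, which contains $B_{c_0}(x_0)$.

Under the second alternative we use $-\sigma\zeta$ and Corollary 3.4(ii), and obtain $w\ge W_{\tau_2-\sigma/4}$ in the same set. Taking $c_0$ at most a quarter of each of the two constants $c_1$ used above completes the proof. ∎

Now fix $u$ as in Theorem 1.1, and let $w=h^{-1}(u)$. For $\rho\le15/16$, call a real periodic $g\in C_b$ with $\|g\|_\infty\le\delta_0$ an *$(\eta,\rho)$-approximation* if the solution $\phi=\Phi[g]$ satisfies
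$$
g=0\ \text{ on }\pi^{-1}(B_\rho),\qquad W_\eta\le w\le W_{-\eta}\ \text{ in }B_\rho.
$$
Since $\phi(\cdot,1)=0$, we have $W<1$ on $\{x_n<1\}$.

**Proposition 4.2.** *There is a universal $C_1$ with the following property. Let $0<8d<\rho\le15/16$ and $0<\eta\le d^6/C_1$. If $g$ is an $(\eta,\rho)$-approximation with $\|g\|_\infty\le1/C_1$, then there is a $(2^{-8}\eta,\rho-8d)$-approximation $\tilde g$ with*
$$
\|\tilde g-g\|_\infty\le C_1\eta\,d^{-6}.
$$

*Proof.* The constant $C_1$ is chosen last. In particular we may assume that $\|\nabla\phi\|_X\le\delta_1$, and that $\eta/d^6$ is below any given universal constant. Put $\eta'=2^{-10}\eta$.

**Step 1: a Lipschitz approximation of the displacement.** Fix a universal $j$ with $(1-c_0)^j\le2^{-10}$, and let $r=c_0^jd$. For $x_0\in B_{\rho-2d}$, apply Lemma 4.1 $j$ times, starting at radius $d$. This gives $\tau(x_0)\in[-\eta,\eta]$ with
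$$
W_{\tau(x_0)+\eta'}\le w\le W_{\tau(x_0)-\eta'}\qquad\text{in }B_r(x_0).
$$
Average these constants with a partition of unity at scale $r$. We obtain $\bar\tau:\mathbb R^n\to[-\eta,\eta]$, supported in $B_\rho$, with $|\nabla\bar\tau|\le C\eta/d$. Since $W_\tau$ is monotone in $\tau$,
$$
W_{\bar\tau(x)+\eta'}(x)\le w(x)\le W_{\bar\tau(x)-\eta'}(x)\qquad\text{in }B_{\rho-2d}.
$$

Define $\bar\psi=\bar\tau\circ\pi$ on $\mathbb T\times[0,1]$. Then $|\bar\psi|\le\eta$ and $|\nabla\bar\psi|\le C\eta/d$. We claim that for a.e. $x\in B_{\rho-2d}$ and all $t\in(0,1)$,
$$
\begin{aligned}
t<w(x)&\ \Longrightarrow\ x_n>(v+\bar\psi)(x',t)-2\eta',\\
t>w(x)&\ \Longrightarrow\ x_n<(v+\bar\psi)(x',t)+2\eta'.
\end{aligned} \tag{4.2}
$$
Indeed, $t<w(x)$ implies $x_n-\bar\tau(x)>v(x',t)-\eta'$. The function $s\mapsto s-\bar\tau(x',s)$ is increasing. At $s=(v+\bar\psi)(x',t)-2\eta'$ its value is at most
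$$
v(x',t)-2\eta'+C\eta^2/d\le v(x',t)-\eta'.
$$
This proves the first implication, and the second is symmetric.

**Step 2: a penalized problem.** Let $\ell=c_2d^3$, where the universal constant $c_2\in(0,1)$ is fixed in Step 3. Choose a continuous function $V:\mathbb T\times[0,1]\to[0,\ell^{-2}]$ with
$$
V=0\ \text{ where }|\pi|\le\rho-7d,\qquad V=\ell^{-2}\ \text{ where }|\pi|\ge\rho-6d.
$$
We seek $\zeta$ and $\tilde g$ with
$$
\tilde g=g+V(\zeta-\bar\psi),\qquad\zeta=\Phi[\tilde g]-\phi,\qquad|\zeta|\le\eta. \tag{4.3}
$$

For $\zeta\in C(\mathbb T\times[0,1])$ with $|\zeta|\le\eta$, define $\tilde g$ by the first formula. Then
$$
\|\tilde g-g\|_\infty\le2\eta\ell^{-2}=2c_2^{-2}\eta d^{-6}. \tag{4.4}
$$
So $\hat\zeta=\Phi[\tilde g]-\phi$ is defined, and $\|\hat\zeta\|_Y\le C\eta\ell^{-2}$. The map sending $\zeta$ to the truncation of $\hat\zeta$ to $[-\eta,\eta]$ is continuous, and it is compact by Arzelà–Ascoli. Schauder's theorem gives a fixed point $\zeta$.

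Write $DL(\nabla\Phi[\tilde g])-DL(\nabla\phi)=A\nabla\hat\zeta$, with $A$ symmetric and $\frac12\le A\le2$. By (3.2),
$$
\int a\,A\nabla\hat\zeta\cdot\nabla z=-\int a\,V(\zeta-\bar\psi)\,z. \tag{4.5}
$$
Take $z=(\hat\zeta-\eta)_+$. Where $z>0$ we have $\zeta=\eta\ge\bar\psi$, so the right side is nonpositive and $z=0$. Similarly $\hat\zeta\ge-\eta$. Thus $\hat\zeta=\zeta$, and (4.3) holds.

**Step 3: the penalization is accurate on a shell.** Let $e=\zeta-\bar\psi$. We show that
$$
|e|\le\eta'\qquad\text{where }\rho-5d\le|\pi|\le\rho-d. \tag{4.6}
$$
Let $0\le\chi\le1$ equal $1$ on this set and vanish outside $\{\rho-6d\le|\pi|\le\rho\}$, with $|\nabla\chi|\le C/d$. Note that $\chi=0$ at $t=1$.

Put $\nu=n+N$ and fix an even integer $k\ge3\nu$. For $z=\chi^ke^{k-1}$,
$$
\nabla z=(\chi e)^{k-2}\Big[(k-1)\chi^2\nabla\zeta+\chi\big(ke\nabla\chi-(k-1)\chi\nabla\bar\psi\big)\Big].
$$
The vector in the inner parentheses is bounded by $C\eta/d$. Hence (4.5) and Young's inequality give
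$$
\ell^{-2}\int a(\chi e)^k\le C(\eta/d)^2\int a(\chi e)^{k-2}.
$$
By Hölder's inequality, $\int a(\chi e)^k\le C(\ell\eta/d)^k$.

Write $\max|\chi e|=m\eta$, so that $m\le2$. The Lipschitz constant of $\chi e$ is at most $C\eta\ell^{-2}$. Therefore $|\chi e|\ge m\eta/2$ on a ball of radius $cm\ell^2$ in $\mathbb T\times[0,1]$. By (2.2), the integral of $a$ over this ball is at least $c(m\ell^2)^\nu$. It follows that
$$
m^{k+\nu}\le C\ell^{k-2\nu}d^{-k}=Cc_2^{k-2\nu}d^{2k-6\nu}\le Cc_2^{k-2\nu}.
$$
Here $C$ does not depend on $c_2$. Choosing $c_2$ small gives (4.6).

**Step 4: comparison.** Let $\tilde W$ and $\tilde\pi$ correspond to $\Phi[\tilde g]=\phi+\zeta$. Suppose that $x\in B_{\rho-2d}$ satisfies (4.2) and that $\tilde W_{-4\eta'}(x)<t<w(x)$. Then, at $(x',t)$,
$$
v+\bar\psi-2\eta'<x_n<v+\zeta-4\eta'.
$$
So $e(x',t)>2\eta'$ and $|x-\pi(x',t)|\le2\eta\le d$. In particular $|\pi(x',t)|<\rho-d$.

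This has two consequences. First, $g(x',t)=0$, so $\tilde g(x',t)=Ve\ge0$. Second, (4.6) forces $|\pi(x',t)|<\rho-5d$, so $|x|<\rho-4d$. These are the hypotheses of Corollary 3.4(i), which gives $w\le\tilde W_{-4\eta'}$ in $B_{\rho-2d}$.

If instead $w(x)<t<\tilde W_{4\eta'}(x)$, the same argument gives $e(x',t)<-2\eta'$, $\tilde g(x',t)\le0$ and $|x|<\rho-4d$. Corollary 3.4(ii) then gives $w\ge\tilde W_{4\eta'}$ in $B_{\rho-2d}$.

Finally, $\tilde g=0$ where $|\pi|<\rho-7d$, and hence where $|\tilde\pi|<\rho-8d$. Since $4\eta'=2^{-8}\eta$, this and (4.4) prove the proposition. ∎

*Proof of Theorem 1.1.* By (1.3), $g_0=0$ is an $(\epsilon,15/16)$-approximation. Set
$$
\eta_k=2^{-8k}\epsilon,\qquad d_k=2^{-k-8},\qquad\rho_0=\tfrac{15}{16},\qquad\rho_{k+1}=\rho_k-8d_k.
$$
Then $\rho_k\downarrow7/8$ and $\sum_k\eta_kd_k^{-6}\le C\epsilon$. For $\epsilon_0$ small, Proposition 4.2 can be applied indefinitely. It produces $(\eta_k,\rho_k)$-approximations $g_k$ which converge uniformly to a periodic $g$.

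Let $\phi=\Phi[g]$. Since $\Phi[g_k]\to\phi$ in $Y$, we may pass to the limit and obtain
$$
\|g\|_\infty+\|\phi\|_Y\le C\epsilon,\qquad g=0\ \text{ on }\pi^{-1}(B_{7/8}),\qquad w=W\ \text{ in }B_{7/8}. \tag{4.7}
$$
The theorem now follows from the definition of $W$. ∎

## 5. Analyticity

Horizontal deformations preserve the weight, however rough it is. This is why the parameter trick applies here.

*Proof of Theorem 1.2.* Let $\phi$ and $g$ be as in (4.7), and write $\Sigma_\rho=\{|y|^2+t^2<\rho^2,\ t\ge0\}$. For $\epsilon_0$ small, $g=0$ on $\Sigma_{5/6}$. Fix a smooth function $\chi$ on $\mathbb T\times[0,1]$ which is supported in $\Sigma_{5/6}$ and equals $1$ on $\Sigma_{4/5}$.

For small $\lambda\in\mathbb R^{n-1}$, the map
$$
\Psi_\lambda(y,t)=(y+\chi(y,t)\lambda,\ t)
$$
is a diffeomorphism of $\mathbb T\times[0,1]$. It preserves $t$ and fixes every point where $g\ne0$. Put $\phi_\lambda=\phi\circ\Psi_\lambda$ and
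$$
j_\lambda=1+\lambda\cdot\nabla_y\chi,\qquad S_\lambda p=p-\frac{\lambda\cdot p'}{j_\lambda}\nabla\chi,\qquad P_\lambda(p)=j_\lambda S_\lambda^{T}DL(S_\lambda p).
$$
Thus $j_\lambda=\det D\Psi_\lambda$ and $S_\lambda=(D\Psi_\lambda)^{-T}$. Test (3.2) with $z\circ\Psi_\lambda^{-1}$ and change variables. This gives
$$
\int a\,P_\lambda(\nabla\phi_\lambda)\cdot\nabla z=-\int a\,g\,z \tag{5.1}
$$
for all periodic Lipschitz $z$ vanishing at $t=1$.

The formula for $P_\lambda$ makes sense for complex $\lambda$, and its coefficients are smooth in $(y,t)$. So $R_\lambda(p)=P_\lambda(p)-p$ defines a holomorphic map from a neighborhood of $0$ in $\mathbb C^{n-1}\times X^n$ into $X^n$. It satisfies $R_\lambda(0)=0$, and its Lipschitz constant in $p$ on $\{\|p\|_X\le\delta\}$ is at most $C(|\lambda|+\delta)$.

Hence there is a universal $\lambda_0>0$ such that, for $|\lambda|<\lambda_0$ and $\epsilon_0$ small, the map $\zeta\mapsto\mathcal G(R_\lambda(\nabla\zeta),g)$ is a $\frac12$-contraction of a small universal ball of $Y$ into itself. Its fixed point $\phi^\lambda$ is periodic and satisfies $\|\phi^\lambda\|_Y\le C\epsilon$. The iterates starting from $0$ are holomorphic in $\lambda$ and converge uniformly. So $\lambda\mapsto\phi^\lambda\in Y$ is holomorphic.

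For real $\lambda$, both $\phi^\lambda$ and $\phi_\lambda$ are real Lipschitz solutions of (5.1) which vanish at $t=1$ and have gradient at most $C\epsilon$. On such gradients $D_pP_\lambda$ is within $1/2$ of the identity, provided $\lambda_0$ and $\epsilon_0$ are small. Testing the difference of the equations with $\phi^\lambda-\phi_\lambda$ shows that the two functions coincide. Therefore
$$
\phi(y+\lambda,t)=\phi^\lambda(y,t)\qquad\text{for }(y,t)\in\Sigma_{4/5},\quad\lambda\in\mathbb R^{n-1},\ |\lambda|<\lambda_0. \tag{5.2}
$$
The right side is holomorphic and bounded by $C\epsilon$ on the complex ball $|\lambda|<\lambda_0$, also when $t=0$. Cauchy's estimates give (1.4). The free boundary is the graph of $\phi(\cdot,0)$, so it is analytic.

It remains to prove (1.5). By (5.2) and Cauchy's estimate in $Y$,
$$
|\nabla\phi(y+\lambda,t)-\nabla\phi(y,t)|\le C\epsilon|\lambda|\qquad\text{a.e. in }\Sigma_{4/5}
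$$
for each small real $\lambda$. Integrating in $t$ and using continuity in $y$, we see that $H\mathbf m'(\cdot,t)$ is locally Lipschitz in $\Sigma_{4/5}$ with constant $C\epsilon t$. Since $Hg=0$ there, (3.1) and (3.3) give
$$
\tfrac12\big|1-|\mathbf m|^2\big|=|\operatorname{div}_yH\mathbf m'|\le C\epsilon t\qquad\text{in }\Sigma_{4/5}\cap\{t>0\}.
$$
As $|\nabla u|^2=2F(u)|\mathbf m(x',w)|^2$ a.e. in $B_{1/2}\cap\{u>0\}$, this is (1.5). ∎

## 6. Linear estimates

We now prove Theorem 3.1, using only (2.2). After a Fourier transform in $y$, it reduces to the following one-dimensional estimate.

**Lemma 6.1.** *Let $\lambda>0$, and let $p,q,k\in\mathcal B$ satisfy $p+\lambda^2HKp=q+Hk$. Then*
$$
\|p\|+\lambda\|Kp\|\le C\big(\|q\|+\lambda^{-1}\|k\|\big).
$$

*Proof.* We may assume that the functions are real. Put $A=\|q\|+\|k\|/\lambda$, $\phi=-Kp$ and $Z=a(p-q)$. The equation says that $Z(t)=\int_0^ta(\lambda^2\phi+k)$ for every $t$. Thus $\phi$ and $Z$ are absolutely continuous on $[0,1]$, and
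$$
\phi'=Z/a+q,\qquad Z'=a(\lambda^2\phi+k),\qquad Z(0)=0,\qquad\phi(1)=0.
$$

We first bound $\phi$. Suppose that $m=\phi(t_0)>C_2A/\lambda$ for some $t_0\in(0,1)$, where $C_2\ge4$ is a large universal constant. Wherever $\phi\ge m/2$ we have $Z'\ge a\lambda^2m/4$.

Move from $t_0$ to the right if $Z(t_0)\ge0$, and to the left if $Z(t_0)<0$. In both cases, as long as $\phi\ge m/2$ between $t_0$ and $t$,
$$
\phi(t)\ge m+\frac{\lambda^2m}4\int_{t_0}^t\int_{t_0}^s\frac{a(s')}{a(s)}\,ds'\,ds-A|t-t_0|.
$$
The double integral is at least $c|t-t_0|^2$. To see this, restrict $s$ and $s'$ to the upper half of the interval between $t_0$ and $t$, where $a(s')/a(s)\ge c$. For $C_2$ large we obtain
$$
\phi(t)\ge m-\frac{CA^2}{\lambda^2m}\ge\frac{3m}4.
$$
So $\phi\ge m/2$ all the way to the endpoint. Moving right, this contradicts $\phi(1)=0$. Moving left, it gives $Z(0)\le Z(t_0)<0$, again a contradiction. The same argument applies to $-\phi$, so $\lambda\|\phi\|\le C_2A$.

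It follows that $|Z'|\le C\lambda Aa$. If $t\le2/\lambda$, then (2.2) gives $|Z(t)|\le CAa(t)$. If $t>2/\lambda$, then $a$ is comparable to $a(t)$ on $[t-1/\lambda,t]$, and the oscillation of $Z$ on that interval is at most $CAa(t)$. Moreover,
$$
\Big|\int_{t-1/\lambda}^t\frac Za\Big|\le2\|\phi\|+\frac{\|q\|}\lambda\le\frac{CA}\lambda.
$$
These facts again give $|Z(t)|\le CAa(t)$. Since $p=q+Z/a$, the proof is complete. ∎

*Proof of Theorem 3.1.* The operator $K$ is compact on $\mathcal B$, and $1+sHK$ is injective for $s\ge0$ by Lemma 6.1. By the Fredholm alternative, $T(s)=(1+sHK)^{-1}$ exists. Using the lemma, or a Neumann series when $s$ is small, we get
$$
\|K^iT(s)H^j\|\le C(1+s)^{-(i+j)/2}\qquad(i,j\in\{0,1\}).
$$
Since $T'=-THKT$, for $k\ge1$ we have
$$
\frac{d^k}{ds^k}K^iTH^j=(-1)^kk!\,(K^iTH)(KTH)^{k-1}(KTH^j).
$$
Consequently, for $\xi\in\mathbb R^{n-1}$,
$$
\big\|\partial_\xi^\beta\big[K^iT(|\xi|^2)H^j\big]\big\|\le C_\beta(1+|\xi|)^{-i-j-|\beta|}. \tag{6.1}
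$$

On the Fourier side, the problem $\operatorname{Div}(\nabla\phi+G)=g$, $\phi(\cdot,1)=0$ is solved by
$$
\hat p_n=T(|\xi|^2)\big[-\hat G_n+H(\hat g-\mathrm i\,\xi\cdot\hat G')\big],\qquad\hat\phi=-K\hat p_n,\qquad\hat p'=\mathrm i\,\xi\hat\phi. \tag{6.2}
$$
By (6.1), the multipliers in (6.2) have order at most $0$ when acting on $G$, and at most $-1$ when acting on $g$.

We finish with the standard dyadic argument for operator-valued multipliers (see [Am]). Split each multiplier with a real, even, dyadic partition of unity, whose $k$-th piece is supported in $|\xi|\approx2^k$ for $k\ge1$ and in $|\xi|\le2$ for $k=0$. If the order is at most $-j$, with $j\in\{0,1\}$, integration by parts shows that the kernel $\Gamma_k$ of the $k$-th piece satisfies
$$
\|\Gamma_k(y)\|+2^{-k}\|\nabla\Gamma_k(y)\|\le C\,2^{k(n-1-j)}(1+2^k|y|)^{-n}.
$$
For $k\ge1$, both $\Gamma_k$ and $\nabla\Gamma_k$ have integral zero. We use this cancellation for $G$, and the factor $2^{-k}$ for $g$. The $k$-th piece $q_k$ of any component of $(\phi,p)$ then satisfies
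$$
\|q_k\|_\infty+2^{-k}\|\nabla_yq_k\|_\infty\le C\,2^{-k/2}\big(\|G\|_X+\|g\|_\infty\big).
$$
The series $\sum_kq_k$ converges uniformly. Since $\sum_k2^{-k/2}\min\{1,2^kr\}\le Cr^{1/2}$, its sum lies in $X$ with the required bound.

The partial sums belong to $Y$, vanish at $t=1$, and solve the equation with $G$ and $g$ replaced by their convolutions with an approximate identity. These properties pass to the limit, and we define $\mathcal G(G,g)=(\phi,p)$. The construction commutes with translations in $y$. It preserves real functions because $H$, $K$ and $T(s)$ do. ∎
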